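# Nilpotent weakly subnormal subgroups and p-regular commutators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guralnick, Tong-Viet and Tracey classified the finite groups with a weakly subnormal p-subgroup. We extend their classification to all nilpotent weakly subnormal subgroups. We also prove their conjecture that if x has prime order p and x ∉ O_p(G), then some commutator [x,g] is a nontrivial p′-element. For odd p we prove this for every p-element x.

## 1. Introduction

Groups are finite unless they are algebraic groups, and [x,g] = x⁻¹x^g. A subgroup R of G is *weakly subnormal* if it is subnormal in every proper subgroup containing it, but not in G.

### The classification

The best previous result is that of Guralnick, Tong-Viet and Tracey [GTT, Theorems 1–3], which builds on [BBGH]. It classifies the groups with a weakly subnormal subgroup of *prime power order*. Its proof passes to a Sylow subgroup lying in a unique maximal subgroup, a step that is not available for a general nilpotent subgroup.

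Let R be nilpotent and weakly subnormal in G. By Wielandt's Zipper Lemma [I2, Theorem 2.9], R lies in a unique maximal subgroup M. Clearly R ≤ F(M) and G = ⟨R^G⟩. Let K be the core of M. Then [K,R] ≤ K ∩ F(M) = F(K), so K/F(K) is central in G/F(K). Also RK/K is weakly subnormal in G/K. We therefore take M to be core-free.

**Theorem A.** *Let M be a core-free maximal subgroup of G. Then M contains a nilpotent weakly subnormal subgroup of G if and only if one of the following holds. In each case F(M) is the largest such subgroup.*

1. *G = V ⋊ M, where V is an abelian minimal normal subgroup and M ≠ 1 is nilpotent.*
2. *G is nonsolvable and F(M) is a weakly subnormal p-subgroup. (This is the case treated in [GTT, Theorem 2].)*
3. *|F(M)| is not a prime power, G is almost simple with socle S, and one of (a)–(c) holds.*

*(a) S ≤ G ≤ Inndiag(S), F(M) = T ∩ G and M = N_G(T ∩ G), where T is one of the following cyclic maximal tori of Inndiag(S).*

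| S | order of T |
|---|---|
| L_n(q), n prime | (qⁿ−1)/(q−1) |
| U_n(q), n an odd prime | (qⁿ+1)/(q+1) |
| ²B₂(q), q ≥ 8 | q ± √(2q) + 1 |
| ²G₂(q), q ≥ 27 | q ± √(3q) + 1 |
| ³D₄(q) | q⁴ − q² + 1 |
| ²F₄(q), q ≥ 8 | q² + q + 1 ± √(2q)(q+1) |
| E₈(q) | Φ₁₅(q) or Φ₃₀(q) |

*(b) S = L₂(Q²), where Q = 9 or Q ≥ 5 is a Fermat prime. The group G is one of the three groups with S < G ≤ PGL₂(Q²)⟨φ⟩ and G ≠ PGL₂(Q²), where φ is the field automorphism of order 2. Here M is the normalizer of a split torus and |M : F(M)| = 2.*

*(c) (G, M, F(M)) is one of the following.*

| G | M | F(M) |
|---|---|---|
| A₇ | (A₄×3):2 | 2²×3 |
| J₁ | D₆×D₁₀ | 15 |
| L₃(4).2₁ (graph-field extension) | 3²:Q₈ × 2 | 3²×2 |
| ²B₂(8):3 | 5:4 × 3 | 15 |

Here Φ_e is the e-th cyclotomic polynomial. Part 3, with its converse, is new. Its proof uses the classification of finite simple groups, but not the lists in [GTT] or [BBGH].

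### Commutators

The motivation for [GTT] is the Baer–Suzuki theorem. Guralnick and Malle [GM3, Theorem 1.4], extending [GR], proved that a p-element x lies in O_p(G) if every [x,g] is a p-element. Guralnick and Robinson [GR] asked whether it suffices that every nontrivial [x,g] has order divisible by p. For x of order p this is Conjecture 2 of [GTT].

A positive answer was known in these cases:

- Sylow p-subgroups are cyclic [GR, Theorem 2.1] or abelian [GTT, Theorem 4.2];
- x has order p and O_p(G) is abelian [GTT, Theorem 6.2];
- G is almost simple [TV, Theorem 1.2];
- x is an involution, by the Baer–Suzuki theorem (see [GTT, §6]).

**Theorem B.** *Let p be an odd prime and let x ∈ G be a p-element with x ∉ O_p(G). Then [x,g] is a nontrivial p′-element for some g ∈ G.*

With the known case of involutions, this proves Conjecture 2 of [GTT] for all primes. Theorem B fails for p = 2, as an element of order 8 in GL₂(3) shows [GTT].

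The new ingredient is a lifting theorem, which does not use the classification of finite simple groups.

**Theorem C.** *Let N ⊴ G have odd order, and let x, g ∈ G satisfy G = N⟨x, x^g⟩. Let m be the order of [x,g]N in G/N. Suppose that |N| is coprime to m and to the order of the Schur multiplier of G/N. Then [x,gn] has order m for some n ∈ N.*

Sections 2–4 prove Theorem A. Section 5 is independent of them and proves Theorems B and C.

## 2. Reduction to groups of Lie type

Suppose that M is core-free and contains a nilpotent weakly subnormal subgroup. Put R = F(M). Then M is the only maximal subgroup containing R, so

(∗) if R ≤ H < G, then H ≤ M and R ≤ F(H).

Let N be a minimal normal subgroup of G. By (∗), G = NR. If N is abelian, then M ∩ N = 1 and M = R, which is case 1. So assume F(G) = 1. If |R| is a prime power we are in case 2.

**For the rest of Sections 2 and 3, assume that |R| is not a prime power.** Write R_p for the Sylow p-subgroup of R, and 𝒵 for the set of elements of prime order in Z(R). By (∗), each z ∈ 𝒵 satisfies C_G(z) ≤ M and R ≤ F(C_G(z)).

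**Lemma 1.** *G is almost simple.*

*Proof.* C_G(N) embeds in the nilpotent group G/N, so it is trivial. Write N = S₁ × ⋯ × S_t, where R permutes the simple factors transitively, and suppose t > 1. Choose p such that R_p moves S₁, and choose z ∈ 𝒵 of order r ≠ p.

Suppose that z moves a factor. Then it moves them all, and C_N(z) is a product of diagonal subgroups, one for each ⟨z⟩-orbit. Hence [C_N(z), R] ≤ C_N(z) ∩ R = 1. So R preserves each ⟨z⟩-orbit, and t = r. Then R_p commutes with an r-cycle on the r factors and so fixes them all, a contradiction.

Thus z normalizes S₁. Let c ∈ C_{S₁}(z), and let a ∈ R_p move S₁. The commutator [c,a] has the same order as c, and it lies in R_p because c ∈ M. Hence C_{S₁}(z) is a p-group, and so r does not divide |S₁|. A nontrivial coprime automorphism of a simple group is a field automorphism of a group of Lie type [GLS, Theorem 7.1.2]. Its centralizer contains a group of Lie type over a subfield, and so is not a p-group. This is a contradiction. ∎

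Let S be the socle, so G = SR. If X < S is R-invariant, then XR ≠ G. Hence

(∗∗) every proper R-invariant subgroup X of S lies in M, and [X,R] ≤ X ∩ R ≤ F(X).

**Alternating groups.** Let S = A_n with n ≥ 7. Suppose z ∈ 𝒵 has order r and has f fixed points. Then C_G(z) is normal in a group (C_r ≀ S_k) × S_f, and the Fitting subgroup of the first factor is an r-group. Therefore

1 ≠ O_{r′}(R) ≤ F(Sym(Fix z)).

So f ≤ 4 for every z ∈ 𝒵, and R is a {2,3}-group. Taking z of order 2 shows that R₃ is generated by a 3-cycle. Taking z to be this 3-cycle gives n = 7 and R ≤ 2² × 3. Thus G = A₇ and M is the stabilizer of a 3-set, as in (c).

**Sporadic groups and the Tits group.** Let w ∈ 𝒵 have the least possible order p. Then O_r(C_G(w)) ≠ 1 for some prime r > p. By the lists of centralizers in [GLS, Tables 5.3a–z] and [At], this happens only in two cases:

- G = J₁, p = 3 and C_G(w) = 3 × D₁₀;
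- G = He.2, p = 2 and C_G(w) = 2 × 3·S₇.

In the first case R = C₁₅ and M = D₆ × D₁₀, as in (c).

In the second case R = C₆ and M = C_G(w). Then R centralizes an element u of order 7, so N_G(⟨u⟩) ≤ M. But 49 divides |N_G(⟨u⟩)|, since it divides |G|, and 49 does not divide |M|. So this case does not occur.

## 3. Groups of Lie type

We regard A₅, A₆, L₃(2), G₂(2)′ and ²G₂(3)′ as L₂(5), L₂(9), L₂(7), U₃(3) and L₂(8).

Let S be defined over 𝔽_q in characteristic ℓ. Write S = O^{ℓ′}(**G**^σ), where **G** is a simple algebraic group of adjoint type and σ is a Steinberg endomorphism. Put I = **G**^σ = Inndiag(S) and d = |I : S|. Let Σ, W, ρ and h be the root system, Weyl group, rank and Coxeter number.

Automorphisms of S are induced by products of inner, graph and field automorphisms of **G** that commute with σ [GLS, §2.5]. Let R̂ be the group of those inducing elements of R. It is a central extension of R by ⟨σ⟩, so it is nilpotent.

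We use three standard facts.

**(L1)** If U ≠ 1 is an ℓ-subgroup of S, then F\*(N_G(U)) is an ℓ-group [GLS, Corollary 3.1.4].

**(L2)** If z ∈ **G** has prime order r ≠ ℓ, then the connected centralizer **C**(z) of z in **G** is reductive of maximal rank, and has r-power index in the full centralizer. If **H** is a σ-stable connected reductive subgroup of maximal rank, then O^{ℓ′}(**H**^σ) is a central product of groups of Lie type over extensions of 𝔽_q. It is trivial only when **H** is a torus. See [GLS, §§4.1–4.2].

**(L3)** (Kac coordinates; see [Re].) Let s be a prime and λ: ℤΣ → ℤ/s a nonzero homomorphism. Let m_i be the marks of the extended Dynkin diagram, whose sum is h. There are integers k_i ≥ 0 with ∑ m_i k_i = s such that, up to conjugacy, the nodes with k_i = 0 form a base of Σ ∩ ker λ. In particular, Σ ∩ ker λ is nonempty if s < h.

A semisimple element z of order s defines such a λ, and Σ ∩ ker λ is the root system of **C**(z).

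### Step 1. R normalizes no nontrivial ℓ-subgroup of S.

This follows from (∗) and (L1). Consequently C_S(R) and R ∩ I are ℓ′-groups.

Let X < S be R-invariant. Then O_ℓ(X) = 1. By (∗∗) and the three subgroups lemma, R centralizes E(X). So X has no component of order divisible by ℓ.

### Step 2. Either 𝒵 ⊆ I, or (G,M) is one of the last two pairs in (c).

Let v ∈ 𝒵 ∖ I have order r. By [GLS, §4.9], v is a field, graph-field or graph automorphism.

*Field and graph-field automorphisms.* Here O^{ℓ′}(C_S(v)) is a group of Lie type with root system Σ. By Step 1 it has no component, so it is A₁(2), A₁(3), ²A₂(2) or ²B₂(2). Thus C_{Aut(S)}(v) = ⟨v⟩ × D, with S and D as follows.

| S | L₂(2^r) | L₂(3^r) | U₃(2^r) | ²B₂(2^r) | L₃(4), r = 2 |
|---|---|---|---|---|---|
| D | S₃ | S₄ | 3²:GL₂(3) | 5:4 | 3²:GL₂(3) |
| F(D) | 3 | 2² | 3² | 5 | 3² |

In each case F(D) is a self-centralizing p-subgroup of D. It lies in S, and D ∩ S acts irreducibly on it. So R ≤ F(C_G(v)) = ⟨v⟩ × F(D). Hence p ≠ r, G = S⟨v⟩ and R_r = ⟨v⟩. Since [M ∩ S, v] ≤ S ∩ R_r = 1, we get M = C_G(v). For L₃(4) this is the pair in (c).

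In the other four cases r is odd. Take w ∈ 𝒵 of order p. Then C_S(w) ≤ M ∩ S ≤ D. The order of C_S(w) is, respectively,

2^r + 1, 3^r + 1, (2^r + 1)², 2^r ± 2^{(r+1)/2} + 1.

This divides |D| only for ²B₂(8), which gives the last pair in (c).

*Graph automorphisms with r = ℓ.* By [GLS, Proposition 4.9.2], C_S(v) has either a nontrivial normal ℓ-subgroup or a component of order divisible by ℓ. (Recall that L₃(2) is excluded.) This contradicts Step 1.

*Graph automorphisms with r ≠ ℓ.* By [GLS, Tables 4.5.1 and 4.7.3A], C_S(v) has a component of order divisible by ℓ unless {q,r} = {2,3} and C_G(v) is a {2,3}-group. In that case ℓ divides |R|, so 𝒵 contains an element of order ℓ. This element lies outside I by Step 1. Since q ≤ 3, it is ruled out by the cases already treated.

**From now on assume 𝒵 ⊆ I.** In particular ℓ does not divide |R|.

### Step 3. If q ≤ 3, then |R| is coprime to 6.

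Let {s,ℓ} = {2,3}, and suppose that v ∈ 𝒵 has order s. Put **C** = **C**(v) and **Z** = Z(**C**)°. By Step 1 and (L2), all Lie-type factors of O^{ℓ′}(**C**^σ) are solvable, so [**C**,**C**]^σ is a {2,3}-group. By (L3), dim **Z** ≤ s − 1.

If dim **Z** ≤ 1, then |**Z**^σ| ≤ q + 1 ≤ 4.

If dim **Z** = 2, then s = 3 and q = 2, and the three nodes with k_i ≠ 0 have mark 1. So **C** is a Levi subgroup, and its centre is connected because **G** is adjoint. Hence v ∈ **Z**^σ. As |**Z**^σ| is odd and at most 9, it equals 3 or 9.

In both cases **C**^σ is a {2,3}-group. So is Out(S), and hence so is C_G(v). Then R is an s-group, a contradiction.

### Step 4. R ∩ I = T ∩ G for a maximal torus T.

We first show:

(†) every proper R̂-stable connected reductive subgroup **H** of maximal rank in **G** is a torus.

Otherwise X = O^{ℓ′}(**H**^σ) is a nontrivial proper R-invariant subgroup of S. By Step 1 and (L2), q ≤ 3 and X is a {2,3}-group. Step 3 and (∗∗) then give [X,R] = 1, contrary to Step 1.

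Thus **C**(z) is a maximal torus for every z ∈ 𝒵. By (L3),

(‡) every prime divisor of |R| is at least h.

If z ∈ 𝒵 has order r, then O_{r′}(R ∩ I) ≤ **C**(z) by (L2). So if z, w ∈ 𝒵 have different orders, then w ∈ **C**(z), and hence **C**(w) = **C**(z). At least two orders occur in 𝒵. Therefore all elements of 𝒵 have the same connected centralizer **T**, and R ∩ I ≤ T := **T**^σ.

Now T ∩ G ≤ C_G(z) ≤ M. Also M normalizes T, because it permutes 𝒵. Hence

R ∩ I = T ∩ G and M = N_G(T ∩ G).

Since 𝒵 ⊆ T, the order of T is not a prime power.

### Step 5. If ρ ≥ 2, then (S,T) is in the table in (a).

The group R̂ permutes the root subgroups of **T**. It therefore induces a nilpotent permutation group Γ on Σ. Let γ ∈ Γ be induced by σ. By (†), Γ stabilizes no nonempty proper closed subsystem of Σ.

*Type A_{n−1}, n ≥ 3.* Here Γ ≤ S_n × {±1}. An invariant partition of {1,…,n} gives an invariant subsystem, so the image of Γ in S_n is primitive. Being nilpotent, this image is cyclic of prime order n.

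Suppose γ = ±1. Then N_S(**T**) induces S_n on Σ. By (∗∗), [N_S(**T**), R] ≤ S ∩ R ≤ T, so Γ centralizes S_n. This is false. Hence γ is plus or minus an n-cycle, which gives the first two rows of the table.

*Other types.* Now every prime divisor of 6|W| is less than h. The order of Γ divides 6|W|, and Γ/⟨γ⟩ is a quotient of R. So (‡) gives Γ = ⟨γ⟩. By Step 1 and (†), **T** then lies in no σ-stable Borel subgroup, and in no proper σ-stable connected reductive subgroup other than itself.

For the Suzuki and Ree groups this leaves only the listed tori:

- In ²B₂(q), the torus of order q − 1 lies in a Borel subgroup.
- In ²G₂(q), the tori of order q ± 1 lie in an involution centralizer.
- In ²F₄(q), the nine other classes of maximal tori [Sh] lie in maximal rank subgroups ²B₂(q)², Sp₄(q) or SU₃(q).

For the remaining groups γ preserves root lengths. The long roots form a closed subsystem, so Σ is simply laced.

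Suppose Σ = D_n and γ is a signed permutation. An invariant partition gives an invariant subsystem ∏ D_{n_i}. So, as before, n is prime and the underlying permutation is an n-cycle. Since n is odd, one of ±γ is conjugate to an unsigned permutation. Then γ stabilizes a subsystem A_{n−1}, a contradiction.

So S = ³D₄(q) or Σ has type E. Let f be the characteristic polynomial of γ. We claim that *f has no root modulo any prime s < h*. Indeed, a root gives a nonzero λ: ℤΣ → ℤ/s with γ-invariant kernel. By (L3), Σ ∩ ker λ is then a nonempty proper invariant closed subsystem.

If e = s^i or 2s^i, then Φ_e has a root ±1 modulo s. For D₄, the order of γ divides 24, and this leaves only f = Φ₁₂.

For type E it leaves only the factors Φ_e with e ∈ {12, 15, 20, 24, 30}. These have degree 4 or 8, so Σ = E₈ and h = 30. The values Φ₁₂(2) = 13 and Φ₂₀(2) = 5·41 exclude e = 12 and e = 20. There is a single class of tori with f = Φ₂₄ [Ca]. Such a torus lies in a subsystem subgroup U₃(q⁴) of type 4A₂ [LSS, Table 5.1], so it is excluded too. Thus f = Φ₁₅ or Φ₃₀.

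In particular T is cyclic. This also holds when ρ = 1.

### Step 6. R/(R ∩ I) is a 2-group.

Otherwise there is an odd prime p and an element a ∈ R_p ∖ I with a^p ∈ T. By (‡) we have p ≥ h, so triality is not involved, and aI contains a field automorphism of order p.

Replace a by a suitable power. Then a is induced by a Steinberg endomorphism â that stabilizes **T** and satisfies â^p = σ on **T**. Let Q be the common absolute value of the eigenvalues of â on the character group of **T**. Then

|T| ≥ (Q^p − 1)^ρ and |C_T(a)| ≤ (Q + 1)^ρ.

As R is nilpotent, a centralizes O_{p′}(T ∩ S). On the cyclic group O_p(T ∩ S) it acts with order dividing p, so it centralizes a subgroup of index dividing p. Hence

|T : C_T(a)| divides dp. (1)

*Case ρ = 1.* The index in (1) equals (Q^p − δ)/(Q − δ) for some δ = ±1. This is odd, so it is at most p. That forces Q = 2, p = 3 and |T| = 9, contrary to Step 4.

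*Case ρ ≥ 2, S not a Suzuki or Ree group.* Here Q ≥ 2 is an integer and d ≤ h ≤ p. So (1) gives Q^p − 1 ≤ p(Q + 1), whence (Q,p) = (2,3). Then S = L₃(8) or U₃(8), and a centralizes an element of T of order 73 or 19. This contradicts |C_T(a)| ≤ 9.

*Suzuki and Ree groups.* Here d = 1, p ≥ 5, and Q² is a power of ℓ. So (1) gives Q^p − 1 ≤ √p (Q + 1), whence (Q,p) = (√2, 5). Since p ≥ h, we have S = ²B₂(32). Then |T| = 25 or 41, contrary to Step 4.

### Step 7. Conclusion.

If ρ ≥ 2, then |R| is odd by (‡). So R ≤ I by Step 6, and (a) holds.

Let S = L₂(q). If R ≤ I, then T is nonsplit by Step 1, and again (a) holds.

Otherwise q is odd and R/(R ∩ I) is cyclic of order 2^k > 1. Write q = Q^{2^k}. Some b ∈ R₂ generates this quotient and is induced by an endomorphism b̂ acting on **T** as t ↦ t^{±Q}. Since b^{2^k} ∈ T, the map σ acts on **T** as t ↦ t^q. So T is split. By Step 1, b̂ interchanges the two root subgroups, and so it acts as t ↦ t^{−Q}.

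As b centralizes O_{2′}(T), the odd part of q − 1 divides Q + 1. If k ≥ 2, then (Q² + 1)/2 > 1 is an odd divisor of q − 1 coprime to Q + 1, which is impossible. So k = 1, and Q − 1 is a power of 2. Finally Q ≠ 3, since T is not a 2-group. Thus (b) holds.

This proves the "only if" part of Theorem A.

## 4. The converse in Theorem A

Cases 1 and 2 are clear. In case 3 we have F(G) = 1, so it suffices to show that M is the only maximal subgroup containing R = F(M). In each of (a)–(c) we have G = SR. So a maximal subgroup H containing R meets S in a proper subgroup.

**Case (a).** We use the known fact that N_S(T ∩ S) is the only maximal subgroup of S containing T ∩ S, unless S is one of

L₂(5), L₂(7), L₂(9), L₃(4), U₃(3), U₃(5), U₅(2).

For L₂(q) this follows from Dickson's list of subgroups. For the other classical groups see [Be] or [GM1, Lemmas 2.3 and 2.5]. For the exceptional groups see [GM1, Proposition 2.11] and [GM2, Theorem 2.1], which build on work of Weigel.

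Suppose S is not one of the seven exceptions. If G = S we are done. If G > S, then T ∩ S ≤ H ∩ S ≤ N_S(T ∩ S). The group T ∩ S is the only cyclic subgroup of its order in this normalizer. So H ≤ N_G(T ∩ S) = M.

For the seven exceptions, |T ∩ G| is a prime power unless G is PGL₂(5), PGL₂(9), PGL₃(4) or PGU₃(5). In these four groups the lists in [At] show that N_G(T) is the only maximal overgroup of T.

**Case (b).** Let T be the split torus of PGL₂(Q²). The group G contains an element b that acts on T as t ↦ t^{−Q} and interchanges the two fixed points of T on the projective line. It centralizes O_{2′}(T), and b² ∈ T. So (T ∩ G)⟨b⟩ is nilpotent. It has index 2 in the non-nilpotent group M, so it equals R.

Since R fixes no point of the projective line, O_ℓ(H ∩ S) = 1. Also H ∩ S contains the cyclic group T ∩ S, of order (Q² − 1)/2 ≥ 12. By Dickson's list, H ∩ S lies in the dihedral group N_S(T). Hence H normalizes T ∩ S, and H = M.

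**Case (c).** By [At], every maximal subgroup of G containing a copy of R is conjugate to M. Moreover R is the only subgroup of M of its isomorphism type. So H = N_G(R) = M.

This completes the proof of Theorem A. ∎

## 5. Lifting commutators

The proof of [GTT, Theorem 6.2] applies Frobenius's class multiplication formula over an abelian normal subgroup. We use a relative form of that formula, in which the nontrivial characters need not contribute zero. Instead they pair off, by Burnside's theorem that a group of odd order has no nontrivial real irreducible character.

### Proof of Theorem C

Let π be the set of primes dividing |N|, and let y be the π′-part of [x,g]. Then yN = [x,g]N and y has order m.

For u ∈ G put u⁺ = |N|⁻¹ ∑_{n∈N} uⁿ ∈ ℂG, where uⁿ denotes the conjugate of u by n. This element commutes with N and is supported on the coset uN. Therefore

c = (x⁻¹)⁺ (x^g)⁺ (y⁻¹)⁺

lies in the centre of ℂN. Let c₁ be the coefficient of 1 in c.

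It suffices to prove that c₁ ≠ 0. Indeed, then (x⁻¹)^{n₁} x^{gn₂} = y^{n₃} for some n₁, n₂, n₃ ∈ N. Conjugating by n₁⁻¹ shows that [x, gn₂n₁⁻¹] is conjugate to y.

Evaluating the regular character of N at c gives

|N| c₁ = ∑_{θ∈Irr(N)} θ(1) θ(c). (2)

*Only G-invariant characters contribute to (2).* Let e_θ ∈ ℂN be the central idempotent of θ. Since u⁺ commutes with ℂN and lies in uℂN, we have

u⁺e_θ = e_θu⁺ = u⁺e_{θ^u}.

Multiplying on the right by e_θ shows that u⁺e_θ = 0 unless θ^u = θ. So θ(c) = 0 unless θ is fixed by x and x^g, and hence by G.

*Each G-invariant θ has an extension χ ∈ Irr(G) with χ(y) ∈ ℤ.* The obstruction to extending θ is a class in H²(G/N, ℂ^×) [I1, Theorem 11.7]. For a prime s ∉ π, θ extends to the preimage of a Sylow s-subgroup of G/N [I1, Corollary 8.16]. So the order of the obstruction is a π-number. By the hypothesis on the multiplier, it is trivial.

Let χ be an extension, and let λ be the π′-part of the linear character det χ. Then λ is trivial on N. Since θ(1) is a π-number, there is μ ∈ ⟨λ⟩ with μ^{θ(1)} = λ⁻¹. Replacing χ by μχ, we may assume that the order of det χ is a π-number.

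By [I1, Corollary 8.16], the restriction of χ to N⟨y⟩ is then the *unique* extension of θ to N⟨y⟩ whose determinant has order coprime to m. It is therefore fixed by Gal(ℚ(ζ_{m|N|})/ℚ(ζ_{|N|})). This group maps onto Gal(ℚ(ζ_m)/ℚ). So χ(y) is rational, and hence an integer.

*The parity argument.* By Schur's lemma, u⁺ acts as the scalar χ(u)/θ(1) in a representation affording χ. So θ contributes

a_θ = |χ(x)|² χ(y) / θ(1)

to (2). The trivial character contributes 1.

Each a_θ is real. Since c has rational coefficients, θ and its complex conjugate therefore contribute equally. As |N| is odd, the nontrivial G-invariant characters fall into conjugate pairs. Choosing a set Θ with one character from each pair, we obtain

|N|² c₁ = |N| + 2 ∑_{θ∈Θ} |N| a_θ.

Each |N|a_θ is an algebraic integer, because θ(1) divides |N|. If c₁ = 0, then |N|/2 would be an algebraic integer. This is impossible since |N| is odd. ∎

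### Proof of Theorem B

Let (G,x) be a counterexample with |G| minimal. Put N = O_p(G) and Ḡ = G/N. Every proper subgroup H containing x has x ∈ O_p(H). So ⟨x̄⟩ is weakly subnormal in Ḡ, and O_p(Ḡ) = 1. Since p is odd, [GTT, Theorems 1 and 3] shows that one of the following holds:

1. Ḡ has cyclic Sylow p-subgroups;
2. (Ḡ, p) = (L₂(8).3, 3) or (²B₂(32).5, 5).

We claim that p does not divide the order of the Schur multiplier of Ḡ, and that [x̄,ḡ] is a nontrivial p′-element for some g ∈ G.

In case 1, the p-part of the multiplier embeds in the multiplier of a cyclic Sylow subgroup, so it is trivial. The element g exists by [GR, Theorem 2.1], the cyclic Sylow case quoted in Section 1.

In case 2, Ḡ is a cyclic extension of a perfect group with trivial multiplier, so its own multiplier is trivial. By [GM3, Theorem 1.4], some [x̄,ḡ] is not a p-element. This commutator lies in the socle, where every element has prime power order. So it is a nontrivial p′-element, and the claim follows.

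Put H = N⟨x, x^g⟩. If H < G, then both N and x lie in O_p(H). Then H/O_p(H) is generated by the image of x^g, so H is a p-group. This contradicts the choice of g. Hence G = N⟨x, x^g⟩.

Theorem C now gives n ∈ N such that [x,gn] is a nontrivial p′-element. So (G,x) is not a counterexample. ∎
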